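\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\rmod}{\operatorname{rmod}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\title{Right simple, unimodal and bimodal singularities in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the isolated hypersurface singularities of right modality $0$, $1$ and $2$ over an algebraically closed field of any characteristic $p>0$. The answer differs from the lists in the literature. In characteristics $11$ and $13$ there are series of bimodal singularities with no complex counterpart, and $E_6,E_7,E_8$ are simple only when $\mu<p$. We also give closed formulas for the modality, however large, of the series $A$, $D$, $T$ and, for $p\ge11$, of Arnol'd's eight bimodal series. As applications we obtain the optimal bounds for the Milnor number in modality at most two, and singular $\mu$-constant strata in modality one.
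\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic $p>0$. We study the isolated singularities $f\in K[[x_1,\dots,x_n]]$ with at most two moduli under right equivalence. Over $\mathbb C$ they were classified by Arnol'd \cite{Arn}. In positive characteristic, Greuel and Nguyen \cite{GN} gave a list of simple singularities. Nguyen \cite{Ng} gave lists of unimodal and bimodal ones, and deduced that $\mu\le4p$ and that the $\mu$-constant strata are smooth. His conjecture that right modality equals proper modality was recently proved by Svoray \cite{Sv}.

Our main result is the complete classification for every $p$ (Theorems \ref{main} and \ref{small}). It corrects and completes the earlier lists. The principal differences are these.
\begin{itemize}
\item There are new bimodal series, $Z^\flat$ for $p=11$ and $S^\flat$ for $p=13$. For example, $x^3y+xy^4+y^{10}$ has $\mu=21$ and is bimodal when $p=11$.
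\item The tables of \cite{Ng} contain trimodal singularities for every $p\geq5$, such as $D_{3p}$ and, for $p\ge13$, $(x^2+y^3)^2+y^{p-1}$.
\item Many exceptional singularities gain a modulus when $p\le17$. In particular $E_6,E_7$ for $p=5$ and $E_7,E_8$ for $p=7$ are unimodal rather than simple.
\end{itemize}
Theorem \ref{series} goes beyond modality two: it gives the exact modality of every member of the infinite series.

Section \ref{s2} reduces modality to a codimension count, and Section \ref{s3} states the results. Section \ref{s4} is a determinator after the model of \cite{Arn,Ng}, whose names we keep. It does not use the lists of \cite{GN,Ng}. The proofs are in Section \ref{s5}. Their main point is the control of $\mu$-constant deformations, which in characteristic $p$ can lower the corank or the multiplicity.

We describe each type by its principal part and Milnor number. We do not recompute minimal normal forms or adjacency diagrams, and we do not classify all trimodal singularities.

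\section{Modality}\label{s2}
\subsection{Right modality}
Throughout, $f\in\m^2\subset K[[\mathbf x]]$ has finite Milnor number $\mu(f)=\dim K[[\mathbf x]]/j(f)$. Closures and codimensions are taken in a jet space of large order. For the definition of the right modality $\rmod(f)$ see \cite[\S2]{GN}, where it is shown to be upper semicontinuous. If $n=1$, then $\rmod(f)=\fl{\mu/p}$ by \cite[Theorem 3.1]{Ng1}. By the splitting lemma \cite[\S3]{GN}, $f$ is right equivalent to the sum of a nondegenerate quadratic form and a germ in the remaining variables, which lies in $\m^3$ (up to a square if $p=2$). The number of remaining variables is the corank.

\subsection{Proper modality}
\begin{theorem}[{\cite[Theorem 4.13]{Sv}}]
$\rmod(f)$ equals the dimension of the $\mu$-constant stratum in the semiuniversal unfolding of $f$ with trivial section.
\end{theorem}
This unfolding has dimension $\mu+n-1$ and is transversal to the orbit in $\m$. Let $c(f)$ be the codimension at $f$ of $\{\mu=\mu(f)\}$ in $\m^2$. Then
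\begin{equation}\label{c}
\rmod(f)=\mu(f)-1-c(f).
\end{equation}
For an irreducible $Y\subset\m^2$ with generic Milnor number $\mu_Y$, semicontinuity now gives
\begin{equation}\label{e}
\rmod(f)\ge e(Y):=\mu_Y-1-\codim Y\qquad(f\in\overline Y).
\end{equation}

\begin{lemma}\label{V}
Let $f$ be a polynomial and $V$ a finite-dimensional space of polynomials with $V+K+j(f)=K[[\mathbf x]]$. Then $c(f)$ is the codimension at $f$ of the set of $g\in f+V$ having a critical point near $0$ with Milnor number $\mu(f)$. Every deformation of $f$ is induced from $f+V$.
\end{lemma}
\begin{proof}
The map $(g,P,\Phi)\mapsto\Phi(g(P+\mathbf x)-g(P))\in\m$, with $\Phi$ a coordinate change, is smooth at $(f,0,\mathrm{id})$. Each $g$ has finitely many critical points $P$ near $0$.
\end{proof}

Write $f\approx g$ for the equivalence generated by coordinate changes, addition of $h^p$ with $h\in\m$, and addition of nondegenerate quadratic forms in new variables. It preserves $\mu$, and by \eqref{c} and Lemma \ref{V} it preserves $\rmod$.

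\subsection{Weights and arcs}
For weights $w_i>0$ and a degree $d$ put $\mu_0=\prod(d/w_i-1)$. We use two standard forms of B\'ezout's theorem. A germ of weighted order $\ge d$ has $\mu\ge\mu_0$, with equality exactly when its part of weight $d$, the \emph{principal part}, has an isolated critical point. For a polynomial of weighted degree $\le d$, the Milnor numbers of the isolated critical points sum to at most $\mu_0$.

Let $\OO$ be the valuation ring of an algebraic closure of $K((t))$. An \emph{arc} through $f$ is a polynomial $g$ over $\OO$ with reduction $f$. By curve selection, limits can be tested on arcs. By Hensel's lemma, the Milnor number of an isolated critical point of $f$ is the sum of those of the critical points of $g$ reducing to it.

\section{Right simple, unimodal and bimodal singularities}\label{s3}
\subsection{The types}
A germ of corank $\le1$ is of type $A_\mu$; then $p\nmid\mu+1$. For $p>2$, type $D_\mu$ means $f\approx x^2y+y^{\mu-1}$ with $p\nmid\mu-1$. Now let $p\ge5$. Type $T_{a,b,c}$, with $\frac1a+\frac1b+\frac1c<1$ and $p\nmid abc$, means
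$$f\approx xyz+\alpha(x)+\beta(y)+\gamma(z),\qquad(\ord\alpha,\ord\beta,\ord\gamma)=(a,b,c).$$
We also put $T_{3,3,3}=P_8$ (smooth ternary cubic), $T_{2,4,4}=X_9$ (reduced binary quartic) and $T_{2,3,6}=J_{10}$.

Each row of Table \ref{rows} consists of a form $\varphi$ and a sequence of \emph{steps}. A step has weights making $\varphi$ and its monomials homogeneous. The germ $f$ has the type named at that step if
\begin{equation}\label{type}
f\approx f_0+(\text{terms of higher weight}),
\end{equation}
where $f_0$ is $\varphi$ plus a combination of these monomials and has an isolated critical point. Then $\mu=\mu_0$.

\begin{table}[ht]\small
\begin{tabular}{|c|l|c|p{7.3cm}|l|}\hline
Row&$\varphi$&$c_\varphi$&Steps&End; $\mu_0$\\\hline
$J$&$x^3$&5&$E_6$: $y^4$;\ $E_7$: $xy^3$;\ $E_8$: $y^5$;\ $J_{10}$: $xy^4,y^6$;\ $E_{12}$: $y^7$;\ $E_{13}$: $xy^5$;\ $E_{14}$: $y^8$;\ $J_{3,0}$: $xy^6,y^9$;\ $E_{18}$: $y^{10}$;\ $E_{19}$: $xy^7$;\ $E_{20}$: $y^{11}$&$y^{12}$; 22\\\hline
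$Z$&$x^3y$&9&$Z_{11}$: $y^5$;\ $Z_{12}$: $xy^4$;\ $Z_{13}$: $y^6$;\ $Z_{1,0}$: $xy^5,y^7$;\ $Z_{17}$: $y^8$;\ $Z_{18}$: $xy^6$;\ $Z_{19}$: $y^9$&$y^{10}$; 21\\\hline
$W$&$x^4$&10&$W_{12}$: $y^5$;\ $W_{13}$: $xy^4$;\ $W_{1,0}$: $x^2y^3,y^6$;\ $W_{17}$: $xy^5$;\ $W_{18}$: $y^7$&$y^8$; 21\\\hline
$Q$&$x^3+yz^2$&8&$Q_{10}$: $y^4$;\ $Q_{11}$: $xy^3$;\ $Q_{12}$: $y^5$;\ $Q_{2,0}$: $xy^4,y^6$;\ $Q_{16}$: $y^7$;\ $Q_{17}$: $xy^5$;\ $Q_{18}$: $y^8$&$y^9$; 20\\\hline
$S$&$x^2z+yz^2$&9&$S_{11}$: $y^4$;\ $S_{12}$: $xy^3$;\ $S_{1,0}$: $zy^3,y^5$;\ $S_{16}$: $xy^4$;\ $S_{17}$: $y^6$&$y^7$; 20\\\hline
$U$&$x^2z+z^3$&10&$U_{12}$: $y^4$;\ $U_{1,0}$: $xy^3,zy^3$;\ $U_{16}$: $y^5$&$y^6$; 20\\\hline
\end{tabular}\smallskip
\caption{The columns $c_\varphi$ and End are used in Section \ref{s4}.}\label{rows}
\end{table}

The six \emph{quadrilateral} types are $J_{3,0}$ ($\mu_0=16$), $Z_{1,0},W_{1,0}$ ($\mu_0=15$) and $Q_{2,0},S_{1,0},U_{1,0}$ ($\mu_0=14$). For the other steps $\mu_0$ is the subscript. Let $\mathcal E_1$ be the set of the fourteen types $E_{12},\dots,U_{12}$ that precede the quadrilateral steps, and $\mathcal E_2$ the set of the fourteen that follow them.

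The series of Table \ref{ser} are defined by \eqref{type} with the given $f_0$, which has weighted degree $N_0$ and is critical along a curve. The last column defines an integer $N=N_0+q>N_0$, and we shall see that $p\nmid N$. The first eight series are Arnol'd's. We do not use the name $Z_{1,q}$ for $p=7$, nor $S_{1,q},S^\sharp_{1,q}$ for $p=5$.

\begin{table}[ht]\small
\begin{tabular}{|l|l|l|c|l|}\hline
Name&$f_0$&Weights&$N_0$&$\mu$\\\hline
$J_{3,q}$&$x^3+x^2y^3$&$3,1$&9&$N+7$\\
$Z_{1,q}$&$x^3y+x^2y^3$&$2,1$&7&$N+8$\\
$W_{1,q}$&$x^4+x^2y^3$&$3/2,1$&6&$N+9$\\
$Q_{2,q}$&$x^3+yz^2+x^2y^2$&$2,1,5/2$&6&$N+8$\\
$S_{1,q}$&$x^2z+yz^2+x^2y^2$&$3/2,1,2$&5&$N+9$\\\hline
$W^\sharp_{1,q}$&$(x^2+y^3)^2$&$3,2$&12&$N+3$\\
$S^\sharp_{1,q}$&$x^2z+yz^2+zy^3$&$3,2,4$&10&$N+4$\\
$U_{1,q}$&$x^2z+z^3+zy^3$&$3,2,3$&9&$N+5$\\\hline
$Z^\flat_\mu$ ($p=11$)&$x^3y+xy^4$&$3,2$&11&$N+1$\\
$S^\flat_\mu$ ($p=13$)&$x^2z+yz^2+xy^3$&$4,3,5$&13&$N-1$\\\hline
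\end{tabular}\smallskip
\caption{}\label{ser}
\end{table}

\subsection{The results}
\begin{theorem}\label{series}
Let $p\ge5$.
\begin{enumerate}
\item For $A_\mu,D_\mu,E_6,E_7,E_8$ we have $\rmod=\fl{\mu/p}$.
\item For $T_{a,b,c}$ we have $\rmod=1+\fl{a/p}+\fl{b/p}+\fl{c/p}$.
\item For Arnol'd's eight series with $p\ge11$, and for $W^\sharp_{1,q},S^\sharp_{1,q},U_{1,q}$ with $p=7$,
$$\rmod=2+\fl{N/p}-\fl{N_0/p},$$
with one exception: $W^\sharp_{1,q}$ with $p=11$ has $\rmod=1+\fl{(N+1)/11}$.
\item For $Z^\flat_\mu$ and $S^\flat_\mu$ we have $\rmod=1+\fl{N/p}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Let $p\ge5$ and $r\in\{0,1,2\}$. Then $\rmod(f)=r$ if and only if one of the following holds:
\begin{enumerate}
\item $f$ is of type $A_\mu,D_\mu,E_6,E_7$ or $E_8$, and $rp\le\mu<(r+1)p$;
\item $f$ is of type $T_{a,b,c}$ with $\fl{a/p}+\fl{b/p}+\fl{c/p}=r-1$;
\item $r\ge1$ and the type of $f$ is in column $r$ of Table \ref{result}.
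\end{enumerate}
\end{theorem}

\begin{table}[ht]\small
\begin{tabular}{|c|p{4.1cm}|p{7.6cm}|}\hline
$p$&$r=1$&$r=2$\\\hline
5&none&$E_{12}$, $Z_{12}$, $Z_{13}$, $Q_{10}$, $Q_{11}$, $S_{11}$, $S_{12}$, $U_{12}$\\\hline
7&$Z_{11}$, $W_{12}$, $Q_{10}$, $Q_{11}$, $S_{11}$, $S_{12}$, $U_{12}$&$E_{13}$, $E_{14}$, $Z_{12}$, $Z_{13}$, $W_{13}$, $Q_{12}$; $W_{1,0}$, $Q_{2,0}$, $S_{1,0}$, $U_{1,0}$; $S_{1,1}$, $W^\sharp_{1,1}$, $S^\sharp_{1,q}$ ($q\le3$), $U_{1,q}$ ($q\le4$)\\\hline
11&$\mathcal E_1\setminus\{Z_{12},Z_{13},W_{13}\}$&$\mathcal Q$; $\mathcal E_2\setminus\{E_{19},E_{20},S_{16},S_{17}\}$; $Z_{13}$, $W_{13}$; $W^\sharp_{1,q}$ ($q\le8$); $Z^\flat_\mu$ ($13\le\mu\le22$)\\\hline
13&$\mathcal E_1\setminus\{S_{12}\}$&$\mathcal Q$; $\mathcal E_2\setminus\{W_{17},W_{18}\}$; $S^\flat_\mu$ ($13\le\mu\le24$)\\\hline
17&$\mathcal E_1$&$\mathcal Q$; $\mathcal E_2\setminus\{Z_{18},Z_{19},S_{16},S_{17}\}$\\\hline
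$\ge19$&$\mathcal E_1$&$\mathcal Q$; $\mathcal E_2$\\\hline
\end{tabular}\smallskip
\caption{$\mathcal Q$ consists of the six quadrilateral types and the members of Arnol'd's eight series with $N<p$.}\label{result}
\end{table}

\begin{theorem}\label{small}
For $p=3$, the only simple type is $A_1$, the unimodal types are $A_3,A_4,D_5$, and the bimodal types are $A_6,A_7,D_6,D_8$. For $p=2$, the only simple type is $A_1$, the only unimodal type is $A_2$, and the bimodal types are $A_4$ and $D_4$ (corank $2$, $\mu=4$).
\end{theorem}

\begin{corollary}\label{cor}
Let $p\ge5$. The largest Milnor numbers of simple, unimodal and bimodal singularities are $p-1$, $3p-4$ and $4p-4$. The $\mu$-constant stratum of the unimodal singularity $x^2y+y^{p-1}$ is singular.
\end{corollary}

\section{Singularity determinator}\label{s4}
In this section $p\ge5$, and the quadratic part has been split off.

\medskip\noindent\textbf{1.} Corank $\le1$ gives $A_\mu$.

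\medskip\noindent\textbf{2.} Corank $k\ge4$, corank $2$ with zero $4$-jet, and corank $3$ with non-reduced or zero cubic all give $\rmod\ge3$. These three loci have codimension $\binom{k+1}2$, $12$, $11$, and on them $\mu\ge2^k$, $16$, $15$. (For the last, use the weights $3,2,2$ and $d=8$.) Now apply \eqref{e}.

\medskip\noindent\textbf{3.} Let $\varphi$ be the initial form, of degree $k$, and let $B$ be spanned by monomials, with $\m^{k+1}=\m^2j(\varphi)+B$. Arguing degree by degree, the map
$$\{\text{coordinate changes tangent to the identity}\}\times(\varphi+B)\longrightarrow\varphi+\m^{k+1}$$
is surjective and smooth. So we may assume $f\in\varphi+B$. If $\varphi$ is weighted homogeneous, this reduction does not lower weights, and it changes the principal part only by a homogeneous automorphism.

\medskip\noindent\textbf{4.} The cubics $x^2y+y^3$ and $x^2y$ give $D_\mu$. Smooth ternary cubics and reduced binary quartics give $P_8$ and $X_9$, both with $e=1$. For $\varphi=xyz+\lambda x^3+\lambda'y^3$ and $\varphi=x^2y^2+\lambda x^4$, the pure powers span $B$. Since $x^2y^2\approx xyz-z^2/4$, we get $T_{a,b,c}$. By Kouchnirenko's formula \cite{Kou}, which holds in any characteristic, $\mu(T_{a,b,c})=a+b+c-1$.

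\medskip\noindent\textbf{5.} The remaining initial forms are those of Table \ref{rows}, and $c_\varphi$ is the codimension in $\m^2$ of the germs whose initial form is equivalent to $\varphi$. Here $B$ is spanned by the $y^i,xy^i$ of degree $>k$, together with $x^2y^i$ in row $W$, $zy^i$ in row $S$, and $zy^i,z^2y^i$ in row $U$. For the weights of a step, all later monomials of $B$ have higher weight.

Delete the terms $y^{jp}$ from $f$. We say that $f$ \emph{belongs} to the first step with a nonzero coefficient, or to the end of the row if there is none. A \emph{class} $X$ consists of the members of one step (or end) with given $\mu$, taken separately for each series. Put $e(X)=\mu-1-c_\varphi-\codim_{\varphi+B}X$. By item 3, \eqref{e} holds for $X$.

The germs belonging to a given step or a later one form an affine space $L$. Counting monomials gives
\begin{equation}\label{L}
c_\varphi+\codim L=\mu_0-1-m-\pi.
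\end{equation}
Here $\pi$ is the number of monomials $y^{jp}$ in earlier steps. The number $m$ is $0$ for $E_6,E_7,E_8$, is $1$ for $J_{10}$ and $\mathcal E_1$, is $2$ for the other steps, and is at least $3$ at the end of a row. So a class with isolated principal part has $e=m+\pi$. Moreover $\rmod\ge m+\pi$ on $L$, and $\rmod\geq m+\pi+1$ on $L$ if $\mu>\mu_0$ throughout $L$.

\medskip\noindent\textbf{6.} Solving $df_0=0$ shows that the principal part of a member of a step is non-isolated exactly in the following cases.
\begin{itemize}
\item In step $J_{10}$, along a curve in the plane of the two coefficients. Translating $x$ by a critical point gives $f\approx x^3+x^2y^2+\gamma(y)$, of type $T_{2,3,c}$.
\item In the quadrilateral steps, along curves through the origin of that plane. These give the eight series. For $Z_{1,0}$ with $p=7$ and for $S_{1,0}$ with $p=5$, it happens on the whole plane.
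\item In the steps $xy^5$ for $p=5$, $xy^7$ for $p=7$, $Z_{12}$ for $p=11$, $S_{12}$ for $p=13$, and $Z_{18},S_{16}$ for $p=17$. The third and fourth cases are $Z^\flat$ and $S^\flat$.
\end{itemize}

\medskip\noindent\textbf{7.} Let $f=f_0+(\text{higher terms})$ be in a series of Table \ref{ser}. The critical locus $\Sigma$ of $f_0$ is an irreducible monomial curve, whose parameter $t$ has weight $1$. It is a proper part of the curve $\Gamma_0=\{\partial_xf_0=\partial_zf_0=0\}$; omit $z$ in corank $2$. The Hessian in $x,z$ is invertible on $\Sigma\setminus0$. So the polar curve $\Gamma=\{f_x=f_z=0\}$ has a unique branch $\gamma(t)$ asymptotic to $\Sigma$, which we call the \emph{tail}. The next lemma is a formula of the type familiar from the work of Iomdin and L\^e.

\begin{lemma}\label{tail}
The order of $d(f\circ\gamma)/dt$ is $N-1$, so $p\nmid N$. The class of $f$ has
$$e=m+\pi+\#\{j:N_0\le jp<N\}.$$
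\end{lemma}
\begin{proof}
Call this order $N'-1$. We compute $\mu$ as the intersection number of $\Gamma$ with $f_y=0$. If $f_y$ had the order prescribed by the weights on every branch, the total would be $\mu_0$. It does on every branch but the tail. On the tail $df=f_y\,dy$ and $p\nmid w_y$, so its order is $N'-w_y$ instead of $N_0-w_y$. Hence $\mu=\mu_0+N'-N_0$, that is, $N'=N$.

For $j>N_0$, the coefficient of $t^j$ in $f\circ\gamma$ is the value on $\Sigma$ of the part of $f$ of weight $j$, plus a function of the parts of lower weight. Some monomial of $B$ of weight $j$ is nonzero on $\Sigma$. So each $j$ with $N_0<j<N$ and $p\nmid j$ imposes one independent condition. In a quadrilateral step $p\nmid N_0$, and the degeneracy of $f_0$ is one more condition. Now use \eqref{L}.
\end{proof}

\noindent\textbf{8.} All upper bounds come from the following lemma. We count $P_8$ and $X_9$ as classes.

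\begin{lemma}\label{wit}
Every $f$ is a limit of germs $g$ with $\mu(g)=\mu(f)$, called \emph{witnesses}, of one of two kinds:
\begin{enumerate}
\item $g$ is of type $A$, $D$ or $T$, or as in item 2, and $\rmod(g)=\rmod(f)$;
\item $g$ is equivalent to a member of a class $X$ with $e(X)\ge\rmod(f)$.
\end{enumerate}
If $f$ and $g$ lie in the same row, we may assume $f\in\overline X$. For $P_8,X_9,J_{10}$ we may assume the second kind.
\end{lemma}
\begin{proof}
Take a component $Y$ of $\{\mu=\mu(f)\}$ through $f$ of codimension $c(f)$. It is invariant under coordinate changes, and its general member has modality $\rmod(f)$. If that member lies in a row, then by item 3 each component of the trace of $Y$ on $\varphi+B$ has codimension $c(f)-c_\varphi$. Its general point lies in a class $X$, and so $e(X)\ge\rmod(f)$. If $f\in\varphi+B$, choose the component through $f$. The cases $P_8$ and $X_9$ are immediate.
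\end{proof}

\section{Proof of the main results}\label{s5}
\subsection{Proof of Theorem \ref{series}(1) and (2)}\label{ADT}
The case $A_\mu$ is \cite{Ng1}.

For $D_\mu$, and any $p>2$, apply Lemma \ref{V} to the family $x^2y+2sx+b(y)$. A critical point of corank $2$ is the origin, with $s=0$. The corresponding $\mu$-constant locus has codimension $\mu-1-\fl{(\mu-1)/p}$. Any other component is of type $A_\mu$. So $\fl{(\mu-1)/p}\le\rmod\le\fl{\mu/p}$. If $p\mid\mu$, take
\begin{equation}\label{D}
b=\bigl((y+\tau)^\mu-\tau^\mu\bigr)/y,\qquad s^2=-\tau^\mu.
\end{equation}
Eliminating $x$ gives $(y+\tau)^\mu/y$, which has type $A_\mu$ at $y=-\tau$. Thus $\rmod=\fl{\mu/p}$.

A witness for $E_6,E_7,E_8$ is of type $A$ or $D$, or lies in a class with $e=0$. So $\rmod\le\fl{\mu/p}$, and only the lower bounds for $E_6$, $p=5$ and $E_7$, $p=7$ need proof; the later steps are limits of these. Adding $tx^2y$ to $E_6$ gives $D_\mu$ with $\mu\ge5$. The orbit of $f_0=x^3+xy^3$ is dense among the germs of type $E_7$, because $\m j(f_0)$ contains all monomials of higher weight. Put $w=tx+y^2$. Then $x^3+xyw-tw^2/4$ tends to $f_0$. For the weights $1,3$ of $y,w$ its principal part is $-\frac t4(w+2y^3/t^2)^2$. So it has type $A_\mu$ with $\mu\ge6$, hence $\mu\ge7$ if $p=7$.

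Now let $f=xyz+\alpha+\beta+\gamma$ with $\frac1a+\frac1b+\frac1c<1$. For the weights $\frac1a,\frac1b,\frac1c$ the principal part is $xyz$, so Lemma \ref{V} applies to the family in which $\alpha,\beta,\gamma$ vary. Consider an arc in it with a single critical point $(x_0,y_0,z_0)$ in the open unit polydisc. Let $\theta$ be the largest of the numbers $|\xi|^a$, where $\xi$ is $x_0$ or one of the $a-1$ small roots of $\alpha'$, and of the analogous numbers for $y$ and $z$. We claim that $\theta=0$.

Otherwise put $X=\theta^{1/a}$, $Y=\theta^{1/b}$, $Z=\theta^{1/c}$, so that $\kappa=\theta/XYZ<1$. Say the maximum is attained for $x$. On $|x|=X$, the equations $xz=-\beta'(y)$, $xy=-\gamma'(z)$ have a unique solution with $|y|\le Y$, $|z|\le Z$. It is analytic in $x$ and satisfies $|yz|\le\kappa^2YZ<\theta/X$. Since $\theta/X$ is the norm of $\alpha'$ on this circle, $\alpha'+yz$ has as many zeros there as $\alpha'$. This number is at most $a-1<\mu$. It is also $0$ or $\mu$, since there is only one critical point. So it is $0$, and neither $x_0$ nor a root of $\alpha'$ has absolute value $X$. This is a contradiction.

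Hence the $\mu$-constant locus is given by $\ord\alpha'=a-1$, $\ord\beta'=b-1$, $\ord\gamma'=c-1$. Its codimension is $\mu-2-\fl{a/p}-\fl{b/p}-\fl{c/p}$, as required. For $P_8,X_9,J_{10}$ the value of $e$ is the asserted one, and no other possible witness gives more.

\subsection{Proof of Theorem \ref{series}(3), apart from the exception}
\begin{lemma}\label{rigid}
Let $f_0$ and $p$ be as in Theorem \ref{series}(3), excluding $W^\sharp$ with $p=11$. Suppose that $G=f_0+(\text{terms of lower weight})$ has a critical curve and no isolated critical point. Then $G$ is obtained from $f_0$ by adding a constant and substituting $x_i\mapsto x_i+(\text{terms of lower weight})$.
\end{lemma}
\begin{proof}
We begin with three facts about plane polynomials having no critical point with $x\ne0$. Let $\deg A=s<p$.

(i) \emph{For $x^3+x^2A(v)$, the polynomial $A$ has a single root.} Indeed every root of $A'$ must be a root of $A$.

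(ii) \emph{For $x^{k+1}v+x^kA(v)$, with $k\in\{1,2\}$ and $p\nmid k-(k+1)j$ for $2\le j\le s$, we have $A=\lambda v^s$.} The critical points are given by $x=-A'$ and $H=kA-(k+1)vA'=0$. So every root of $H$ is a multiple root of $A$. A root of $A$ of multiplicity $j\ge2$ has multiplicity $j-1$ in $H$ if it is nonzero, and $j$ if it is zero. Now use $\deg H=s$.

(iii) \emph{For $x^k(x^2+a(y)x+b(y))$, with $k\in\{1,2\}$, $\deg a\le1$, $\deg b=3$ and $p>2k+3$, we have $a=0$ and $b$ is a cube.} The critical points satisfy $a'x+b'=0$ and $(k+2)x^2+(k+1)ax+kb=0$. If $a'=0$, then $a$ and $b$ must vanish at each root of $b'$, and we are done. Otherwise scale so that $a'=1$. Every root of the quartic $H=(k+2)b'^2-(k+1)ab'+kb$ is a multiple root of $b$. After a translation, $b=b_3y^3+b_2y^2$, $a=y+a_0$ and $H=\lambda y^4$. The coefficients of $y^3$, $y$, $y^2$ give in turn $12(k+2)b_2=2k+3$, $a_0=0$, $b_2=1/4$. So $k+3=0$, which is impossible.

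At infinity a critical curve of $G$ is asymptotic to $\Sigma$, and $G_x=G_z=0$ has only one such branch. So there is a single critical curve $C$, with one place at infinity. We use the permitted substitutions freely.

\emph{The first five series.} Here $y$ maps $C$ isomorphically onto the line, so we may take $C$ to be the $y$-axis. On it $G$ has zero derivative and degree $<p$. So we may assume $G\in\langle x,z\rangle^2$. For $J$, $Z$, $W$ apply (i), (ii), (iii) respectively. For $Q$ and $S$, remove the terms $z^2$ and $xyz$ and put $z=xv$. Then
$$G=x^3\rho+x^2(yv^2+\delta v+y^2+\beta_1y+\beta_0),$$
with $\rho=1$ or $\rho=v+\gamma$ respectively. Eliminating $y$ gives $x^3\rho+x^2A$ with $A=-(v^2+\beta_1)^2/4+\delta v+\beta_0$. As $A$ has no cubic term, (i) and (ii) give $\beta_1=\beta_0=\delta=\gamma=0$.

In the other series, $x$ and $y$ have poles of order $3$ and $2$ on $C$. Below, $a,b,c,s$ are polynomials in $y$.

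\emph{$W^\sharp$ and $S^\sharp$.} We may take $G=x^4+2bx^2+sx+c$, respectively $G=yz^2+z(x^2+b)-sx/4y+c$ with $s(0)=0$. In the second case, eliminating $z$ gives $-(x^4+2bx^2+sx)/4y$ plus a function of $y$. The curve $C$ gives a factorization
$$x^3+bx+s/4=(x^2+\ell x+h)(x-\ell),\qquad\deg\ell\le1,\quad\deg h=3.$$
The values of $x^4+2bx^2+sx$ at the roots $x_1,x_2$ of the first factor differ by $\ell(x_1-x_2)^3$. Put $\Delta=\ell^2-4h$. Since $dG=0$ on $C$, the function $\ell^2\Delta^3$, respectively $\ell^2\Delta^3/y^2$, is a $p$-th power. If $\ell\ne0$, its degree is $9$ or $11$, respectively $7$ or $9$. This leaves only $S^\sharp$ with $p=7$, $\ell$ constant and $\Delta=\lambda y^3$. But then $s(0)=-\ell^3\ne0$.

So $\ell=s=0$. Up to a constant, $G=(x^2+b)^2$ or $G=z(x^2+b)+yz^2$. In the first case every root of $b'$ is a root of $b$, so $b$ is a cube. In the second apply (ii), with $k=1$, on the plane $x=0$.

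\emph{$U$.} We may take $G=x^2z+z^3+az^2+bz+2sx+c$ with $\deg a\le1$ and $\deg s\le2$. On $C$ we have $xz=-s$, so $z$ has at most a simple pole. If $z$ is constant on $C$, then $z=0$ there, $s=0$ and $c'=0$. In that case apply (iii), with $k=1$, on $x=0$.

Otherwise $C$ is an affine line, and we may assume $y=t^2$ and $z=\kappa(t-\theta)$ with $\kappa\ne0$. As $xz$ is even in $t$, we have $x=(t+\theta)\ell(y)$ with $\deg\ell=1$. The odd part of $G_z=0$ is $\theta\ell^2-3\kappa^2\theta+\kappa a=0$, so $\theta=a=0$. The even part gives $b=-y\ell^2-3\kappa^2y$. The odd part of $G_y=0$ is $2\ell s'+\kappa b'=0$. At the root of $\ell$ this says $3\kappa^3=0$, which is false.
\end{proof}

Let $f\in L$ belong to the series. Here $\pi=0$, so Lemma \ref{tail} gives the lower bound. For the upper bound we apply Lemma \ref{V} with $V=V_-\oplus V_+$. The space $V_-$ is a homogeneous complement of $j(f_0)$ in the weights strictly between $0$ and $N_0$. The space $V_+$ is spanned by sufficiently many monomials of $B$ of weight $\ge N_0$.

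No nonzero vector field of negative weight kills $f_0$. Indeed, its $\partial_y$-coefficient would be constant, hence zero because $\Gamma_0\ne\Sigma$, and the Koszul relation between $\partial_xf_0$ and $\partial_zf_0$ has positive weight. Counting monomials and vector fields therefore gives $\dim V_-=\mu_0-3$, the number in \eqref{L}. It also follows that no $f_0+v$ with $0\ne v\in V_-$ arises from $f_0$ as in Lemma \ref{rigid}. For the top component $\xi$ of the substitution would satisfy $\xi f_0\in(V_-+K)\cap j(f_0)=0$.

Let $g$ be an arc in $f+V$ with a single small critical point $P$, and suppose its $V_-$-component is nonzero. Choose $\epsilon$ with $|\epsilon|$ minimal such that both $\epsilon^{-N_0}g(\epsilon^{w}\mathbf x)$ and $\epsilon^{-w}P$ are integral. They reduce to some $G=f_0+v$, with $v\in V_-$, and to a critical point $\bar P$ of $G$. By minimality, $v\ne0$ or $\bar P\ne0$.

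An isolated critical point of $G$ would have Milnor number $\mu>\mu_0$ by Hensel's lemma, contrary to B\'ezout's theorem. So Lemma \ref{rigid} applies and gives $v=0$. Then $\bar P\in\Sigma\setminus0$, so $P$ has corank at most $1$.

Thus each component of the $\mu$-constant locus is of type $A$, or has zero $V_-$-component and lies in the class of $f$. Since $\mu<N+p$, the value $\fl{\mu/p}$ does not exceed the asserted one. This proves the formula.

\subsection{Limits of coordinate systems}
\begin{lemma}\label{lim}
Let $p\ge5$, and let $g$ be an arc through $f$ with a critical point at $0$.
\begin{enumerate}
\item Suppose $n=3$, $f$ has corank $3$ and reduced cubic, and $g$ splits off a square with remainder of multiplicity $\ge4$. Then this multiplicity is $4$, and $j^2g=\tau l^2$, where the reduction of $l$ is a linear factor of the cubic of $f$.
\item Suppose $n=2$, $f$ has multiplicity $4$, and $g\in\langle x,y^3\rangle^3$ in some coordinates. Then such coordinates exist over $\OO$. In particular $f$ has order $\ge7$ for the weights $2,1$.
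\item Suppose $n=3$, $p\ge7$, and $g$ has order $\ge6$ for the weights $2,1,3$ in some coordinates. Then $f$ is not of type $S_{12}$ or $S^\flat$. If $f$ is of type $U_{12}$, then $\mu(g)=10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since flag varieties are proper, linear data can always be normalized over $\OO$.

(1) Write $g=\tau z^2+zq(x,y)+g_3(x,y)+g_4(x,y)+\cdots$ with $\deg q=2$ and $|\tau|<1$. We must have $g_3=0$, so $z$ divides the cubic of $f$. As that cubic is reduced, $q$ has nonzero reduction. Hence the quartic $g_4-q^2/4\tau$ of the remainder is nonzero.

(2) We may assume $g\in\langle x+\lambda y^2,y^3\rangle^3$. If $|\lambda|\le1$ we are done. Otherwise put $w=x/\lambda+y^2$. For the weights $2,1$, the order of $g$ is at least $6$, and its parts of weight $6,7,8$ are divisible by $w^3,w^2,w$. Their reductions are divisible by $y^6,y^4,y^2$. So $f\in\m^5$, a contradiction.

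(3) We may assume that the coordinates are $x,y,z+\lambda y^2$. Suppose $|\lambda|\le1$. Then $f$ also has order $\ge6$. Its cubic is singular at $(0:1:0)$, with tangent cone divisible by $z$, and $f$ contains neither $y^4$ nor $xy^3$. In row $U$ this gives $\mu\ge14$. In row $S$, the filtration with weights $4,3,5$ depends only on the singular point and the tangent line of the cubic. So the absence of $xy^3$ excludes $S_{12}$ and $S^\flat$.

Suppose $|\lambda|>1$, and put $\tau=1/\lambda$, $w=\tau z+y^2$. Graded by the weights $2,1,2$,
$$g=uw^2+wy\,\ell(x,y^2,z)+g_6(x,y^2,z)+(\text{other terms of weight}\ge6).$$
Here $u\in\OO$, and $\ell,g_6$ are integral forms of degree $1$ and $3$; the other terms in fact have weight $>6$. So the cubic of $f$ is a form in $x,z$, which excludes row $S$. For $U_{12}$, $u$ is a unit. Give $x,y,w$ the weights $2,1,3$, put $v=-y^2/\tau$, and complete the square in the principal part. What remains is the binary cubic $g_6(x,-\tau v,v)+\tau v\,\ell(x,-\tau v,v)^2/4u$. It reduces to the cubic of $f$, so it has distinct roots, and $\mu(g)=10$.
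\end{proof}

\subsection{End of the proof of Theorem \ref{series}}
Let $p=11$ and let $f$ be of type $Z^\flat$ or $W^\sharp$. For the weights $2,1$, whose filtration depends only on the line $x=0$, $f$ has order less than $7$. By Lemma \ref{lim}(2), no witness lies in row $J$ or $Z$ from the quadrilateral step on. By Lemma \ref{wit}, a witness in row $W$ is in the series of $f$.

Let $p=13$ and let $f$ be of type $S^\flat$. In rows $J,Z,W,Q,S$, every germ from the quadrilateral step on has order $\ge6$ for the weights $2,1,3$. (Add $z^2$ in corank $2$; in row $S$ remove $y^5$ by shifting $z$.) By Lemma \ref{lim}(1) and (3), neither these nor the germs of item 2 are witnesses.

The remaining witnesses giving more than $1$ are of type $A$, $D$, $T$, $Z^\flat$, $S^\flat$, or in the series of $f$. Types $A$ and $D$ give $\fl{\mu/p}$. Type $T$ gives at most $1+\fl{(\mu-2)/p}$, and at most $1+\fl{(\mu-3)/p}$ in corank $2$. With Lemma \ref{tail} this proves (4). For $W^\sharp$ it gives
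$$1+\fl{N/11}\le\rmod\le1+\fl{(N+1)/11},$$
because a witness of type $Z^\flat_{N+3}$ exists only if $11\nmid N+2$.

It remains to treat $W^\sharp$ with $11\mid N+1$. Put $\phi=x^2+y^3$, with zero set $(x,y)=(t^3,-t^2)$, and let $e_j$ be a multiple of a monomial of weight $j$ restricting to $t^j$. Multiples of $\phi$ of weight $>12$ lie in $j(\phi^2)$, and in weights divisible by $11$ there are $11$th powers. So we may assume $f=\phi^2+\kappa e_N+(\text{higher terms})$ with $\kappa\ne0$.

The polynomial $Z=x^3y+3xy^4$ satisfies $dZ=\phi\,(3y\,dx+x\,dy)$. Put $\lambda=\sigma^2$, $\delta=\sigma^{N-12}$ and
$$g=f+\lambda Z+\delta b\,\phi y^3+\sum_{12\le j<N}\lambda^{N-j}c_je_j .$$
For $\sigma\ne0$ this has principal part $\lambda Z$, so it is of type $Z^\flat$. On $\phi=0$ we have $(\phi^2+Z)_{xx}=2t^5(4t-3)$. Hence the value of $\lambda^{-12}g(\lambda^3x,\lambda^2y)$ on its tail is
$$2t^{11}+\delta^2\Bigl(\sum c_jt^j+\kappa t^N-\frac{b^2t^{13}}{4t-3}+O(\sigma)\Bigr).$$
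For $\sigma=0$, the vanishing of the bracket modulo $t^{N+1}$ has a simple solution $(b,c_j)$ with $b\ne0$. It lifts to $K[[\sigma]]$. Then $g$ tends to $f$, and its tail invariant is greater than $N$, hence at least $N+2$. So $\rmod(f)\ge1+(N+1)/11$. \qed

\subsection{Proof of Theorem \ref{main}: lower bounds}
We must show that the types of Table \ref{result} have at least the stated modality, and that all other germs not covered by Theorem \ref{series} have modality at least $3$.

Item 5 gives the bound $m$ for every step, and it settles the ends of the rows. It gives $\rmod\ge2$ for $E_{12},Z_{12},Z_{13}$ if $p=5$, for $E_{13},E_{14}$ if $p=7$, and for $Z_{13}$ if $p=11$. It gives $\rmod\ge3$ in the following cases:
\begin{itemize}
\item $p=5$: row $J$ from $E_{13}$ on, and rows $Z,Q,S$ from the quadrilateral step on;
\item $p=7$: rows $J,Z$ from the quadrilateral step on;
\item $p=17$: row $Z$ from $Z_{18}$ on, and row $S$ from $S_{16}$ on.
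\end{itemize}
The closure of a series contains all later steps of its row. If $p=N_0+1$, Lemma \ref{tail} gives $\rmod\ge3$ for the series and for those steps. This settles them in rows $W,Q$ for $p=7$, in row $S$ for $p=11$, and in row $W$ for $p=13$. The lemma also settles $S_{1,q}$ with $q>1$ for $p=7$. For the rest we give deformations.

\medskip\noindent\emph{$p=5$.} In row $W$, deform the $4$-jet to $(x^2-t^2y^2)^2$. We obtain $T_{2,b,c}$ with $b,c\ge6$, so $\rmod\ge3$.

A general germ in row $Q$ is $x^3+yz^2+u(y)y^4+a(y)xy^3$ with $u(0)\ne0$. It is the limit of $x^3+yz^2+uw^2+axyw$, where $w=tz+y^2$. This germ has order $30$ for the weights $10,6,15$ of $x,y,w$. So it lies in row $J$ with $\mu\ge8$, hence from step $J_{10}$ on. Therefore $\rmod\ge2$ in row $Q$, and in rows $S$ and $U$, which are limits of it.

A general member of step $U_{1,0}$ has principal part $\varphi(x,z)+zy^3$, where $\varphi$ is a reduced cubic not divisible by $z$. Add $tyz^2$ and replace $z$ by $z-y^2/2t$. Up to a multiple of $y^5$, the result has order $6$ for the weights $2,1,5/2$. So it lies in row $Q$ with $\mu\ge14$. Hence $\rmod\ge3$ from $U_{1,0}$ on.

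\medskip\noindent\emph{$p=11$.} Adding $tx^3y$ to $W_{13}$ gives a germ of row $Z$ with $\mu\ge12$, so $\rmod\ge2$. Adding $tx^2y^3$ to $E_{19}$ gives $J_{3,q}$ with $N\ge11$, so $\rmod\ge3$.

\medskip\noindent\emph{$p=7$.} Let $(\gamma,\delta)\ne0$, and put $t=(\gamma\xi+2\delta)/\xi^3$ and $\beta=-(2\gamma\xi+3\delta)/\xi^2$. Then $tx^3+\beta x^2+\gamma x+\delta$ has the multiple root $\xi$, and $t,\beta\to0$ as $\xi\to\infty$. Add $tx^3+\beta x^2y^2$ to $f$, where $\gamma,\delta$ are the coefficients of $xy^4,y^6$. This deforms $Z_{12},Z_{13},W_{13}$ into row $J$ with $\mu\ge11$, so they have $\rmod\ge2$. It deforms $S_{16},S_{17}$ into row $Q$ with $\mu\ge15$, so they have $\rmod\ge3$.

After shifting $z$ by a multiple of $y^2$ and scaling, $Q_{12}$ has principal part $x^3+zy^3+axy^4+by^6$ for the weights $2,1,3$. Put $\zeta=\xi^3-a\xi-2b$ and add
$$-\zeta^{-1}(3\xi^2+a)\,xyz+\zeta^{-2}(\xi^3+a\xi+b)\,z^2 .$$
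This tends to $0$ as $\xi\to\infty$, and it makes the principal part singular at $(\xi,1,\zeta)$. We are again in row $J$ with $\mu\ge11$, so $\rmod(Q_{12})\ge2$.

\begin{lemma}
For $p=7$, every germ of type $U_{16}$ has modality at least $3$.
\end{lemma}
\begin{proof}
Write $f=x^3+z^3+y^5+(\text{higher terms})$ and $f_\tau=\tau^{-15}f(\tau^5x,\tau^3y,\tau^5z)$. Consider the family with $14$ parameters
$$f_\tau+xA+s(y)z+c(y),\qquad A=a(y)z+b(y),$$
where $\deg a\le1$, $\deg b,\deg s,\deg c\le3$ and $c(0)=0$. The polynomials $H=z^3+y^5+sz+c$ form a family as in Lemma \ref{V} for $E_8$. By \S\ref{ADT}, their $\mu$-constant locus is a curve, and it contains some $H_1$ with a point $P_1$ of type $A_8$. At $P_1$ we have $\partial_z^2H_1\ne0$, since otherwise the term $z^3$ would force type $A_2$.

Near $x^3+H_1$ and $P_1$, eliminate $z$ and change $x$ to reach the form $x^3+\hat a(y)x+\hat b(y)$. Require $\hat a$ and $\hat b'$ to vanish to orders $6$ and $8$ at some point $y_0$. As $p=7$, these are $6+7$ equations in $15$ unknowns. So the solution set has dimension $\ge2$ at $x^3+H_1$. Every solution has a critical point in row $J$ from $J_{3,0}$ on, hence of modality $\ge3$. If $\tau$ is nonconstant on some branch, undoing the scaling shows that $f$ is a limit of such points. So it suffices to prove that $A=0$ on the fibre $\tau=0$, for then this fibre is a curve.

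On that fibre $\hat a=A|_{H_z=0}+O(A^2)$. If $A\ne0$ along an arc, its leading coefficient $A_1=az+b\ne0$ vanishes to order $\geq6$ at the smooth point $P_1$ of $\Gamma=\{3z^2+s=0\}$, the polar curve of $H_1$. The function $h=\partial_yH_1$ has all its eight zeros on $\Gamma$ at $P_1$. So $\Gamma$ is not a union of two graphs $z=\pm\sigma(y)$, on each of which $h$ would have degree $4$. Hence the norm $b^2+a^2s/3$ of $A_1$ is nonzero.

This norm has degree $\le6$. So $\deg b=3$, and $A_1$ vanishes only at $P_1$, to order exactly $6$. Thus $h/A_1$ is regular on $\Gamma$. The leading forms of $h$ and $A_1$ in $K[y,z]/(z^2)$ are multiples of $y^4$ and $y^3$, so $h/A_1$ is linear in $y$. But it has a double zero at $P_1$, where $y$ is a local coordinate. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}: upper bounds}
It remains to treat the types of Table \ref{result} with isolated principal part, and $S_{1,1}$ for $p=7$. They have $\mu\le20$, and $\mu\le18$ in corank $3$. So no witness lies at the end of a row. None is as in item 2, by Lemma \ref{lim}(1) and the closedness of those conditions. We read off the other possible witnesses from Theorem \ref{series}, \eqref{L} and Lemma \ref{tail}.

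\medskip\noindent\emph{Unimodal types.} For $p=7$ we have $\mu\le12$, and the only witness for $\rmod\ge2$ is $T_{2,3,8}$, with $\mu=12$. Lemma \ref{lim}(3) excludes it for $S_{12}$ and $U_{12}$. For $W_{12}$, having order $\ge6$ for the weights $2,1$ in some linear coordinates is a closed condition, which $T_{2,3,8}$ satisfies and $W_{12}$ does not.

For $p\ge11$ we have $\mu\le14$. The only witnesses for $\rmod\ge2$ are $Z^\flat,S^\flat,Q_{2,0},S_{1,0},U_{1,0}$, all with $\mu\ge13$. The listed types with $\mu\ge13$ are $E_{13},E_{14}$ and, for $p\ge13$, $Z_{13},W_{13}$. The corank or the $3$-jet excludes each of these witnesses.

\medskip\noindent\emph{Bimodal types.} For $p=5$, a witness for $\rmod\ge3$ has $\mu\ge14$ or is $T_{2,6,6}$, with $\mu=13$. The only listed type with $\mu\ge13$ is $Z_{13}$, and its $4$-jet $x^3y$ is not a limit of squares. For $p=7$, such a witness has $\mu\ge16$, whereas our types have $\mu\le15$.

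For $p\ge11$, the witnesses for $\rmod\ge3$ with $\mu\le20$ are:
\begin{itemize}
\item $p=11$: $S^\sharp_{1,q}$ ($\mu\ge16$), $U_{1,q}$ ($\mu\ge17$), $J_{3,q}$ ($\mu\ge19$), and $Z_{1,q},Q_{2,q}$ ($\mu=20$);
\item $p=13$: $W^\sharp_{1,q}$ ($\mu\ge17$), $S^\sharp_{1,q}$ ($\mu\ge18$), $U_{1,q}$ ($\mu\ge19$);
\item $p=17$: the members of the steps $S_{16}$ ($\mu\ge17$) and $Z_{18}$ ($\mu\ge19$).
\end{itemize}
There are none for $p\ge19$. Compare Milnor numbers, coranks and initial forms, and use Lemma \ref{lim}(1) for row $Q$. Three possibilities survive. We exclude each by taking an arc $g$ of witnesses.

\smallskip\noindent\emph{$p=11$, $f$ of type $Z_{19}$, $g$ of type $J_{3,3}$.} By Lemma \ref{lim}(2) we may assume $g\in\langle x,y^3\rangle^3$. Modulo $y^2$, write
$$y^{-9}v^3g(y^3/v,y)=\delta v^3+\gamma v^2+\beta v+\alpha,$$
with coefficients depending on $y$. For $f$ we have $\alpha(0)=0$ and $\alpha'(0)\ne0$. Also $\beta(0)=0$, because the principal part of $f$ for the weights $2,1$ has a triple factor. Next $\gamma(0)=0$, since otherwise $\mu=18$, and $\delta(0)\ne0$, since otherwise $\mu\ge21$. So for $g$ the double root of this cubic at $y=0$ is small, and the $y$-derivative there is a unit. Hence $N=10$ and $\mu(g)=17$, a contradiction.

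\smallskip\noindent\emph{$p=11$, $f$ of type $U_{16}$, $g$ of type $S^\sharp_{1,2}$.} The filtration with weights $3,2,4$ depends only on a flag. So in coordinates over $\OO$, $g$ has principal part
$$x^2(\alpha z+\beta y^2)+y(\gamma z^2+\delta zy^2+\epsilon y^4),$$
where the two bracketed forms in $z,y^2$ have a common root. The same holds for $f$. Its cubic forces $\alpha\ne0$ and $\gamma=0$. Its principal part for the weights $3,2,3$ is that cubic, so $\delta=0$. The common root then gives $\epsilon=0$. So $f$ has order $\ge6$ for the weights $2,1,2$, and $\mu(f)\ge20$, a contradiction.

\smallskip\noindent\emph{$p=13$, $f$ of type $S_{17}$, $g$ of type $W^\sharp_{1,2}$.} By Lemma \ref{V} we may take $g=yz^2+z(x^2+b)+sx+c$ with $b,s,c\in\OO[y]$, where the reduction of $c$ has order $6$. By Lemma \ref{lim}(1), $g_{zz}=2y_0\ne0$ at the critical point. Eliminating $z$ gives $-(x^2+b)^2/4y+sx+c$. This has no term in $x^3$, so the point and its tangent lie on $x=0$. The principal part for the weights $3,2$ is a square, so $c'$ vanishes to order $\ge6$ at $y_0$. But $c'$ has only five small zeros. \qed

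\subsection{Proof of Theorem \ref{small}}
Corank $\le1$ is covered by \cite{Ng1}.

Let $p=3$. In corank $2$, the cubic is either a cube or equivalent to $x^2y$ modulo cubes. The first case has codimension $5$ and $\mu\ge9$, so $\rmod\ge3$. The second gives $D_\mu$ with $\mu\ge5$, whose modality is $\fl{\mu/3}$ by \S\ref{ADT}. In corank $3$, the codimension is $6$. By Euler's relation, the Milnor algebra of a general germ has Hilbert function $1,3,3,h,\dots$ with $h\ge2$. It is Gorenstein, so $\mu\ge10$ and $\rmod\ge3$. Corank $\ge4$ is treated as in item 2.

Let $p=2$. The germs of corank $k$ have codimension $\binom k2$ and $\mu\ge2^k$, so $\rmod\ge4$ for $k\ge3$. For $k=2$, let the cubic be $ax^3+bx^2y+cxy^2+dy^3$. If $ad\ne bc$, then $\mu=4$ and $c(f)=1$, so $\rmod=2$. The locus $ad=bc$ has codimension $2$ and $\mu\ge6$, so there $\rmod\ge3$. \qed

\subsection{Proof of Corollary \ref{cor}}
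The bounds are read off from Theorem \ref{main}. They are attained by $D_{p-1}$, $T_{p-1,p-1,p-1}$ and $T_{p-1,p-1,2p-1}$.

The semiuniversal unfolding of $x^2y+y^{p-1}$ is spanned by $x,y,x^2,xy,y^2,\dots,y^{p-2}$. Translate the critical point of \eqref{D}, with $\mu=p$, to the origin. This gives the $\mu$-constant family
$$x^2y-\tau x^2+2\xi xy+\sum_{j\ge2}\binom{p-1}j(-\tau)^{p-1-j}y^j,\qquad\xi^2+\tau^{p-2}=0 .$$
Since $-\tau$ and $2\xi$ are coordinates of the unfolding, the stratum contains this cuspidal curve as a closed subvariety. The stratum has dimension $1$, so it is singular. \qed

\begin{thebibliography}{9}
\bibitem{Arn} V. I. Arnol'd, \emph{Local normal forms of functions}, Invent. Math. 35 (1976), 87--109.
\bibitem{GN} G.-M. Greuel and H. D. Nguyen, \emph{Right simple singularities in positive characteristic}, J. Reine Angew. Math. 712 (2016), 81--106; arXiv:1206.3742.
\bibitem{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.
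\bibitem{Ng1} H. D. Nguyen, \emph{The right classification of univariate power series in positive characteristic}, J. Singul. 10 (2014), 235--249.
\bibitem{Ng} H. D. Nguyen, \emph{Right unimodal and bimodal singularities in positive characteristic}, arXiv:1507.03554. Our comparisons refer to the arXiv version.
\bibitem{Sv} Y. Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.
\end{thebibliography}
\end{document}
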